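# Mader's conjecture on minimally k-connected digraphs holds exactly for k ≤ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mader conjectured that every finite minimally $k$-connected digraph has a vertex whose indegree and outdegree both equal $k$. This was known for $k\le 2$. We prove the conjecture for $k=3,4$ and disprove it for every $k\ge5$. We also show that the least possible proportion of vertices of outdegree $k$ in such digraphs is $\Theta(k^{-2})$. Finally, we answer Stein's question on the number of vertices and ends of degree $k$ in infinite edge-minimally $k$-edge-connected graphs.

## 1. Introduction

The basic question about minimally $k$-connected structures is whether minimality forces the trivial degree bound $k$ to be attained, and how often. Halin [1] proved that every finite minimally $k$-connected graph has a vertex of degree $k$. Mader [2] proved that at least a fraction $(k-1)/(2k-1)$ of its vertices have degree $k$. Stein [7] surveyed the undirected results and extended them to infinite graphs. The directed version of Halin's theorem, however, has remained open even in the finite case.

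Our digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A digraph $D$ is *$k$-connected* if it has more than $k$ vertices and $D-S$ is strongly connected for every set $S$ of fewer than $k$ vertices. An arc $e$ is *critical* if $D-e$ is not $k$-connected. A $k$-connected digraph is *minimally $k$-connected* if all its arcs are critical.

**Conjecture (Mader; see [5, 6]).** Every minimally $k$-connected digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$.

The best previous results are due to Mader.

- The analogous statement for arc-connectivity holds for every $k$ [3].
- In a minimally $k$-connected digraph, the arcs $uv$ with $d^+(u)>k$ and $d^-(v)>k$ form a forest in the bipartite representation [4]. For $k\geq2$ this gives linearly many vertices of indegree $k$ *or* outdegree $k$.
- There are at least $k+1$ vertices of outdegree $k$, and for $k\ge2$ their number grows with the order of the digraph [6].
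- The conjecture holds for $k=2$ [6]. The case $k=1$ is classical.

Yu, Gutin, Lai and Zhang [8] record the conjecture as open for $k\ge3$ in October 2026. We settle every remaining case.

**Theorem 1.**

(a) *For $k\le4$, every minimally $k$-connected digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$.*

(b) *For every $k\ge5$, there are infinitely many minimally $k$-connected digraphs with no such vertex, including one of order $8k^2$.*

The method also determines the order of magnitude of the number of vertices of outdegree $k$. Let $c_k$ be the infimum, over all minimally $k$-connected digraphs, of the proportion of such vertices.

**Theorem 2.** *For $k\ge3$,*
$$\frac{2}{k^2+2k+2}\ \le\ c_k\ \le\ \frac1{(k+1)\lfloor k/3\rfloor+1}.$$
*The lower bound also holds for $k=2$.*

Thus $c_k=\Theta(k^{-2})$, whereas the undirected proportion tends to $1/2$.

Stein proved that every edge-minimally $k$-edge-connected graph has at least two vertices of degree $k$ or ends of edge-degree at most $k$. She asked whether, for infinite $G$ and $k\ne1,3$, there are infinitely many, or $|V(G)|$, or even $|V(G)\cup\Omega(G)|$ of them [7, Question 5]. Here $\Omega(G)$ is the set of ends. An independent argument answers this question.

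**Theorem 3.** *Let $k\notin\{1,3\}$, and let $G$ be an infinite simple edge-minimally $k$-edge-connected graph. Its vertices of degree $k$ and ends of edge-degree $k$ together number at least $|V(G)|$. For no such $k$ can this bound be replaced by $|V(G)\cup\Omega(G)|$.*

**Notation.** For a vertex set $X$, let $N^+(X)$ and $N^-(X)$ be its sets of out-neighbours and in-neighbours outside $X$. Put $\Gamma(X)=X\cup N^+(X)$, and let $e(X,Y)$ be the number of arcs from $X$ to $Y$. We write $[k]=\{1,\dots,k\}$.

A *$k$-fan from $u$* consists of $k$ nontrivial paths that start at $u$ and are otherwise disjoint. Fans to $u$ are defined dually. If $|S|<k$ and $u\notin S$, some path of the fan avoids $S$.

In a $k$-connected digraph, an arc is critical if its tail has outdegree $k$ or its head has indegree $k$. An arc $ua$ is also critical if it has a *witness*: a set $Z$ with $|N^+(Z)|=k$ and $a\in N^+(Z)$, such that $u$ is the only in-neighbour of $a$ in $Z$. Indeed, once $ua$ is deleted, $N^+(Z)-a$ separates $Z$ from $a$.

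## 2. Counterexamples for k ≥ 5

### Construction

Fix $k\ge5$. We first define a digraph $Q$ with vertices $x_{\ell,i}$ and $w_{\ell,i}$, for $\ell,i\in[k]$. Call $\ell$ the *level* and $i$ the *column*, and put $X_\ell=\{x_{\ell,i}:i\in[k]\}$. Let $(s_\ell,t_\ell)=(k-1,k)$ for $\ell<k$, and $(s_k,t_k)=(k,k-1)$. Thus $t_\ell\ne\ell$ for every $\ell$.

The arcs of $Q$ are given by the following table.

| Vertex | In-neighbours in $Q$ |
|---|---|
| $x_{\ell,i}$ | $(X_\ell-x_{\ell,i})\cup\{w_{\ell,i}\}$ |
| $w_{\ell,i}$ with $2\le i\le k-2$ or $(\ell,i)=(1,1)$ | $\{w_{\ell,j}:j\ne i\}$ |
| $w_{\ell,1}$ with $\ell\ge2$ | $\{w_{\ell,j}:2\le j<\ell\}\cup\{w_{\ell-1,j}:\ell\le j\le k\}$ |
| $w_{\ell,s_\ell}$ | $X_\ell-x_{\ell,1}$ |
| $w_{\ell,t_\ell}$ | $(X_\ell\setminus\{x_{\ell,2},x_{\ell,3}\})\cup\{w_{\ell,\ell}\}$ |

In $Q$, each $x$-vertex has indegree $k$ and each $w$-vertex has indegree $k-1$.

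Let $Q^*$ be a disjoint copy of $Q$ with all arcs reversed, and write $u^*$ for the copy of $u$. Take two disjoint copies of $Q\cup Q^*$, called the *halves*. When working in one half, we use "level $k+1$" to mean level $k$ of the other half. Form $D$ by adding the following arcs for each half and each $\ell\in[k]$:

- (i) $w^*_{\ell,i}\to w_{\ell,i}$, for $i\in[k]$;
- (ii) $x_{\ell,i}\to w^*_{\ell,i}$ and $w_{\ell,i}\to x^*_{\ell,i}$, for $i\le k-2$;
- (iii) $w_{\ell,i}\to w^*_{\ell+1,i}$ and $w_{\ell+1,i}\to w^*_{\ell,i}$, for $i\in[k]$.

For $\ell=k$, both halves specify the same arcs in (iii), and these are added once. The digraph $D$ has $8k^2$ vertices. The involution $u\leftrightarrow u^*$ is an isomorphism from $D$ to its reverse, and it preserves columns.

### Degrees

Every unstarred vertex has indegree $k$. We check that it has outdegree at least $k+1$.

The vertex $x_{\ell,i}$ has $k-1$ out-neighbours in $X_\ell$. If $i\ge4$, it also sends arcs to both $w_{\ell,k-1}$ and $w_{\ell,k}$. If $i\le3$, it sends an arc to one of these two, and an arc of type (ii), since $3\le k-2$.

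The vertex $w_{\ell,i}$ sends arcs to $x_{\ell,i}$ and $w^*_{\ell+1,i}$. For each $j$ with $2\le j\le k-2$, it sends an arc to $w_{\ell,j}$ if $j\ne i$, and to $x^*_{\ell,j}$ if $j=i$. This gives $k-1$ out-neighbours. Each of the next two lines gives one more:

- $w^*_{\ell-1,i}$ if $\ell\ge2$; $\;w_{1,1}$ if $\ell=1<i$; $\;w_{1,t_1}$ if $\ell=i=1$.
- $x^*_{\ell,1}$ if $i=1$; $\;w_{\ell,1}$ if $2\le i<\ell$; $\;w_{\ell,t_\ell}$ if $2\le i=\ell$; $\;w_{\ell+1,1}$ if $i>\ell$.

By the involution, every starred vertex has outdegree $k$ and indegree at least $k+1$. So no vertex has both degrees equal to $k$.

### Connectivity

Let $|S|<k$, and choose a column $c$ that contains no vertex of $S$ in either half. Let $W_c$ consist of all vertices $w_{\ell,c}$ and $w^*_{\ell,c}$ in both halves. The arcs (i) and (iii) form a directed 4-cycle on every two consecutive levels of $W_c$. Hence $D[W_c]$ is strongly connected.

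Call a vertex *good* if it lies in $S$ or can reach $W_c$ in $D-S$. A vertex with a $k$-fan ending in good vertices is good. We show that all vertices are good. In the paths below, a step from a vertex to itself is omitted.

1. Each $x^*_{\ell,i}$ is good, by the path $x^*_{\ell,i}\to x^*_{\ell,c}\to w^*_{\ell,c}$.

2. Each $w^*_{\ell,i}$ with $i\le k-2$ is good. It lies in $W_c$ or, by the table, has an out-neighbour in $W_c$.

3. Each $w_{\ell,i}$ is good, since the following paths form a $k$-fan ending in good vertices:
   - $w_{\ell,i}\to w_{\ell,j}\to x^*_{\ell,j}$, for $2\le j\le k-2$;
   - $w_{\ell,i}\to x_{\ell,i}\to x_{\ell,1}\to w^*_{\ell,1}$;
   - $w_{\ell,i}\to w^*_{\ell+1,i}$, continued to $x^*_{\ell+1,i}$ if $i\ge k-1$;
   - for $\ell\ge2$, the preceding path with $\ell-1$ in place of $\ell+1$; for $\ell=1$, the path $w_{1,i}\to w_{1,1}\to x^*_{1,1}$.

4. Each $x_{\ell,i}$ is good. Use the paths $x_{\ell,i}\to x_{\ell,j}\to w^*_{\ell,j}$ for $j\le k-2$, and $x_{\ell,i}\to x_{\ell,j}\to w_{\ell,j}$ for $j\ge k-1$.

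5. All $k$ out-neighbours of $w^*_{\ell,s_\ell}$ are now known to be good, so it is good. The same then holds for $w^*_{\ell,t_\ell}$, because $t_\ell\ne\ell$.

Thus every vertex of $D-S$ reaches $W_c$. Applying this to $S^*$ and using the involution shows that $W_c$ reaches every vertex of $D-S$. Hence $D$ is $k$-connected.

### Minimality

Arcs with an unstarred head or a starred tail are critical by their degrees. This leaves the arcs (ii) and (iii). By the involution, it suffices to treat the first arc of each pair.

The arc $x_{\ell,i}\to w^*_{\ell,i}$ has witness $X_\ell$, since
$$N^+(X_\ell)=\{w^*_{\ell,j}:j\le k-2\}\cup\{w_{\ell,k-1},w_{\ell,k}\}.$$

For the arc $w_{\ell,i}\to w^*_{\ell+1,i}$, let $V_\ell$ be the set of all vertices on levels $1,\dots,\ell$ of the half containing its tail. The arcs leaving $V_\ell$ are $w_{\ell,j}\to w^*_{\ell+1,j}$ for $j\in[k]$, and $w_{\ell,j}\to w_{\ell+1,1}$ for $j>\ell$.

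If $i\le\ell$, then $Z=V_\ell\setminus\{w_{\ell,j}:j>\ell\}$ is a witness, with
$$N^+(Z)=\{w_{\ell,j}:j>\ell\}\cup\{w^*_{\ell+1,j}:j\le\ell\}.$$

If $i>\ell$, take $Z=V_\ell\cup\{w^*_{\ell+1,1}\}$. The out-neighbours of $w^*_{\ell+1,1}$ outside $V_\ell$ are $w_{\ell+1,1}$ and the vertices $w^*_{\ell+1,j}$ with $2\le j\le\ell$. So $Z$ is a witness, with
$$N^+(Z)=\{w_{\ell+1,1}\}\cup\{w^*_{\ell+1,j}:j\ge2\}.$$

Therefore $D$ is minimally $k$-connected.

### Larger examples

Insert any number of new levels between the two halves. A new level consists of a complete digraph on $w_1,\dots,w_k$, a complete digraph on $w_1^*,\dots,w_k^*$, and the arcs (i). Replace the old arcs between the halves by arcs (iii) between consecutive levels.

Each new $w_i$ has indegree $k$ and outdegree $k+1$, and dually for $w_i^*$. Each new arc of type (iii) is one of exactly $k$ arcs leaving some vertex set, so it is critical. Each new vertex lies in $W_c$ or has an out-neighbour there, so it is good. In step 3, a path entering a new level simply stops there. This proves Theorem 1(b). ∎

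## 3. Tight sets and private arcs

From now on, $D=(V,E)$ is an arbitrary minimally $k$-connected digraph of order $n$. Put
$$H^+=\{v:d^+(v)>k\},\qquad H^-=\{v:d^-(v)>k\},$$
$$L=V\setminus H^+,\qquad B=H^+\setminus H^-,\qquad C=H^+\cap H^-.$$
Thus $L,B,C$ partition $V$. An arc from $H^+$ to $H^-$ is *heavy*, and $F$ is the set of heavy arcs.

This section adapts the fragment method of Mader [4, 6]. In particular, Lemmas 5(b), 6 and 7 are versions of his disjointness and forest arguments. We include proofs in the form we need.

If $X\ne\emptyset$ and $\Gamma(X)\ne V$, then $|N^+(X)|\ge k$. Consequently,
$$|N^+(X)|\ge k\quad\text{whenever }1\le|X|\le n-k.\tag{1}$$
Since $\Gamma(X\cup Y)=\Gamma(X)\cup\Gamma(Y)$ and $\Gamma(X\cap Y)\subseteq\Gamma(X)\cap\Gamma(Y)$, we also have
$$|N^+(X\cap Y)|+|N^+(X\cup Y)|\le|N^+(X)|+|N^+(Y)|.\tag{2}$$
Equality in (2) forces $\Gamma(X\cap Y)=\Gamma(X)\cap\Gamma(Y)$.

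Call $X$ *tight* if $1\le|X|\le(n-k+1)/2$ and $|N^+(X)|=k$. Note that (1) applies to every nonempty subset of a tight set.

**Lemma 4.** *If tight sets $X,Y$ intersect, then $X\cap Y$ is tight and $\Gamma(X\cap Y)=\Gamma(X)\cap\Gamma(Y)$.*

*Proof.* We have $|X\cup Y|\le n-k$. By (1), both terms on the left of (2) are at least $k$. So both equal $k$, and equality holds in (2). ∎

If $u$ lies in a tight set, it therefore lies in a unique smallest one, denoted $T(u)$. If $x\in T(u)$, then $T(x)$ exists and $T(x)\subseteq T(u)$.

An arc $ua$ is *out-private* if $u\in H^+$, the set $T(u)$ exists, $a\notin T(u)$, and $u$ is the only in-neighbour of $a$ in $T(u)$.

Reversing all arcs gives the dual notions. We write $I(a)$ for the smallest set containing $a$ that is tight in the reverse digraph. An arc $ua$ is *in-private* if $a\in H^-$, the set $I(a)$ exists, $u\notin I(a)$, and $a$ is the only out-neighbour of $u$ in $I(a)$. Every statement below has a dual.

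**Lemma 5.**

(a) *If $ua$ is out-private, then $T(u)-u$ is tight, and $ua$ is the only out-private arc with tail $u$. In particular, $T(x)\subseteq T(u)-u$ for every $x\in T(u)-u$.*

(b) *If $ua$ and $u'a$ are distinct out-private arcs, then $T(u)\cap T(u')=\emptyset$.*

(c) *Every heavy arc is out-private or in-private.*

*Proof.* (a) Since $d^+(u)>k$, the set $T(u)-u$ is nonempty. Its out-neighbourhood is contained in $(N^+(T(u))-a)\cup\{u\}$, so it is tight by (1). A second out-private arc with tail $u$ would reduce this out-neighbourhood to at most $k-1$ vertices.

(b) Otherwise Lemma 4 shows that $a$ has an in-neighbour in $T(u)\cap T(u')$. This in-neighbour must equal both $u$ and $u'$.

(c) Let $ua$ be heavy. Since it is critical, there is a partition $V=X\cup S\cup Y$ with $|S|\le k-1$ such that $ua$ is the only arc from $X$ to $Y$. As $d^+(u),d^-(a)>k$, both $X-u$ and $Y-a$ are nonempty. Connectivity now gives
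$$|S|=k-1,\qquad N^+(X)=S\cup\{a\},\qquad N^-(Y)=S\cup\{u\}.$$
Since $|X|+|Y|=n-k+1$, we may assume by duality that $X$ is tight. Then $T(u)\subseteq X$, so $ua$ is out-private. ∎

**Lemma 6.** *If $pa$ is out-private, $ua$ is in-private, and $u\ne p$, then*
$$|I(a)\cap\Gamma(T(p))|>|T(p)|.$$
*In particular, $|I(a)|>|T(p)|$. Dually, if $ua$ is in-private and $ua'$ is out-private with $a'\neq a$, then $|T(u)|>|I(a)|$.*

*Proof.* Put $X=T(p)$, $Y=I(a)$, $S=N^+(X)-a$ and $S'=N^-(Y)-u$. Then $|S|=|S'|=k-1$ and $u\notin X$. Let
$$Z=Y\setminus(X\cup S),\qquad R=N^-(Z)\setminus\{p,u\}.$$
Note that $a\in Z$.

We claim that $|R|\ge k-1$. If $Z=\{a\}$, this follows from $d^-(a)>k$. Otherwise, neither $p$ nor $u$ sends an arc to $Z-a$. Hence $N^-(Z-a)\subseteq R\cup\{a\}$, and the dual of (1) proves the claim.

The only arc from $X$ to $Z$ is $pa$. Thus $R\subseteq(S\cap Y)\cup(S'\setminus X)$, and the claim gives
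$$|S'\cap X|\le|S\cap Y|.$$

The set $W=X\setminus(Y\cup S')$ sends no arc to $Y$. So $N^+(W)\subseteq(S\setminus Y)\cup(S'\cap X)$, and this set has at most $k-1$ elements. By (1), $W$ is empty. Therefore
$$|X|=|X\cap Y|+|X\cap S'|\le|X\cap Y|+|S\cap Y|=|Y\cap\Gamma(X)|-1.\qquad∎$$

Let $H_0^+$ be the set of vertices of $H^+$ that are not tails of heavy arcs. Let $H_0^-$ be the set of vertices of $H^-$ that are not heads of heavy arcs.

**Lemma 7.** *If $F\ne\emptyset$, then $|F|<|H^+\setminus H_0^+|+|H^-\setminus H_0^-|$.*

*Proof.* If a heavy arc $ua$ is out-private, assign it to its tail, with weight $|T(u)|$. Otherwise assign it to its head, with weight $|I(a)|$. By Lemma 5 and its dual, this is an injection from $F$ into the formal disjoint union of $H^+\setminus H_0^+$ and $H^-\setminus H_0^-$.

Take an arc of maximum weight. By Lemma 6, the end to which it is not assigned receives no arc. So the injection is not onto. ∎

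## 4. Counting private arcs

Let $P$ be the set of tails of heavy out-private arcs. For $p\in P$, let $a(p)\in H^-$ be the head of its unique out-private arc. Call $p$ *pure* if $T(p)\subseteq B$, and *mixed* otherwise. We bound the two kinds separately.

**Lemma 8.** *The number of mixed vertices is at most $e(L,B)+k|C|$.*

*Proof.* Take the mixed vertices in $B$, together with all vertices of $C$ that lie in a tight set. List them as $u_1,\dots,u_r$ in nondecreasing order of $|T(u_i)|$. Put
$$U_0=L,\qquad U_i=U_{i-1}\cup T(u_i),\qquad \varphi_i=|N^+(U_i)\cap B|.$$
Then $\varphi_0\le e(L,B)$.

If $u_i\in C$, then $\varphi_i\le\varphi_{i-1}+k$. If moreover $u_i\in P$, then $\varphi_i\le\varphi_{i-1}+k-1$, because $a(u_i)\notin B$.

Suppose that $u_i=p\in B$. We show that $\varphi_i\le\varphi_{i-1}-1$. Put $T=T(p)$ and $Z=T\cap U_{i-1}$.

First, $p\notin Z$. Otherwise $p\in T(u_j)$ for some $j<i$, and the ordering forces $T(u_j)=T$. This contradicts Lemma 5(a).

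Second, $T\setminus B\subseteq Z$. Indeed, $L\subseteq U_{i-1}$, and every vertex of $T\cap C$ precedes $p$ in the list by Lemma 5(a).

Since $p$ is mixed, $Z$ is nonempty, and so $|N^+(Z)|\ge k=|N^+(T)|$. As $N^+(Z)\subseteq T\cup N^+(T)$, it follows that
$$|N^+(Z)\cap T|\ge|N^+(T)\setminus N^+(Z)|.\tag{3}$$
Every vertex of $N^+(Z)\cap T$ lies in $B$ and is counted by $\varphi_{i-1}$ but not by $\varphi_i$. Every vertex counted by $\varphi_i$ but not by $\varphi_{i-1}$ lies in $N^+(T)\setminus N^+(Z)$. This last set also contains $a(p)$, since $p\notin Z$, and $a(p)$ is not in $B$. So (3) gives $\varphi_i\le\varphi_{i-1}-1$.

If $m$ is the number of mixed vertices, summing the changes gives $0\le\varphi_r\le e(L,B)+k|C|-m$. ∎

An *atom* is an inclusion-minimal tight set contained in $B$. For each pure $p$, the set $T(p)$ contains an atom.

**Lemma 9.** *Atoms are pairwise disjoint. Each has at least two vertices and is contained in $H_0^+$.*

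*Proof.* Disjointness follows from Lemma 4, and no singleton in $B$ is tight.

Let $K$ be an atom. For $z\in K$ we have $T(z)=K$, so by Lemma 5(a) no out-private arc has its tail in $K$. Suppose that $za$ is heavy with $z\in K$. Then $a\notin K$. Since $za$ is not out-private, there is a second arc $z'a$ with $z'\in K$. Both arcs are in-private by Lemma 5(c), contradicting the dual of Lemma 5(a). ∎

For an atom $K$, let $P_K$ be the set of pure vertices $p$ with $K\subseteq T(p)$. The next lemma is the only place where $k\le4$ is needed.

**Lemma 10.** *For every atom $K$ we have $|P_K|\le k$. If $k\le4$, then $|P_K|\le2$.*

*Proof.* Let $\emptyset\ne P'\subseteq P_K$ and $U=\bigcup_{p\in P'}T(p)\subseteq B$. Add the sets $T(p)$ one at a time. Each new set meets the preceding union, so (1) and (2) give
$$|N^+(U)|\le k.$$
The vertices $a(p)$, for $p\in P'$, are distinct by Lemma 5(b). They lie outside $B$, and hence in $N^+(U)$. This proves $|P_K|\le k$.

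Now suppose that $k\le4$ and that $P'=\{p_1,p_2,p_3\}$ has three elements. Label them so that $|T(p_3)|$ is largest, and write $a_i=a(p_i)$. For every $u\in U$, the set $T(u)$ exists and is contained in $U$.

*Step 1: count the arcs leaving $U$.* Call a heavy arc with tail in $U$ *extra* if it is not out-private. Extra arcs are in-private, so they have distinct heads. Let $f$ be their number, and put $\rho=|U\setminus P|$. By Lemma 9, $\rho\ge|K|\ge2$.

Each vertex of $U$ satisfies $d^+\ge d^-+1$. At least $k$ arcs enter $U$, since a $k$-connected digraph is $k$-arc-connected. Hence at least $|U|+k$ arcs leave $U$. Exactly $|U|-\rho+f$ of them end in $H^-$, and each vertex outside $H^-$ receives at most $k$. Therefore
$$\rho+k\le f+k\,|N^+(U)\setminus H^-|.$$
Since $f\le|N^+(U)|\le k$, there is a vertex $h\in N^+(U)\setminus H^-$. Consequently
$$k=4,\qquad N^+(U)=\{a_1,a_2,a_3,h\},\qquad 2\le\rho\le f\le3.$$

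By Lemma 9, $K$ is the only atom in $U$. Every $p\in P\cap U$ is pure, so it belongs to $P_K$, and $a(p)\in\{a_1,a_2,a_3\}$. Lemma 5(b) now gives $P\cap U=\{p_1,p_2,p_3\}$.

*Step 2: no extra arc ends at $a_3$.* Suppose that $ua_3$ is extra; then $u\neq p_3$. As the arc is not out-private, $a_3$ has another in-neighbour $u'\in T(u)$. The heavy arc $u'a_3$ cannot also be extra, so $u'=p_3$.

Choose $j$ with $u\in T(p_j)$. Then $T(p_3)\subseteq T(u)\subseteq T(p_j)$. By the choice of $p_3$, these sets are equal, contradicting Lemma 5(a).

It follows that $\rho=f=2$. Thus $|K|=2$ and $|U|=5$, and the extra arcs are $u_1a_1$ and $u_2a_2$ for some $u_1,u_2\in U$.

*Step 3: the two extra arcs cannot coexist.* Let $i\in\{1,2\}$. By Lemma 9, $u_i\notin K$, so $u_i\in P$. As $u_ia_i$ is extra, $u_i\ne p_i$ and $a(u_i)\ne a_i$. Both forms of Lemma 6 apply, giving
$$3\le|T(p_i)|<|I(a_i)|<|T(u_i)|\le5.$$
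Hence $T(p_i)=K\cup\{p_i\}$ and $T(u_i)=U$. Lemma 5(a) implies $u_1=u_2=:u$. The dual of Lemma 5(b) then gives
$$I(a_1)\cap I(a_2)=\emptyset.$$

No extra arc starts in $T(p_i)$, so $\Gamma(T(p_i))\subseteq U\cup\{h,a_i\}$. By Lemma 6, $I(a_i)$ contains at least four vertices of this set, and it does not contain $u$. Thus each of the disjoint sets $I(a_1),I(a_2)$ contains at least three of the five vertices of $(U\cup\{h\})-u$. This is a contradiction. ∎

## 5. Proof of Theorem 1(a)

Let $k\le4$, and suppose that no vertex has both degrees equal to $k$. Then $L=H^-\setminus H^+$. Put
$$q=e(L,B)+k|C|.$$
Reversing all arcs exchanges $L$ and $B$ and preserves $C$, so it leaves $q$ unchanged.

By Lemmas 9 and 10, the number of pure vertices is at most twice the number of atoms, and hence at most $|H_0^+|$. Together with Lemma 8, this bounds the number of heavy out-private arcs by $q+|H_0^+|$. Dually, there are at most $q+|H_0^-|$ heavy in-private arcs. Lemma 5(c) gives
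$$|F|\le2q+|H_0^+|+|H_0^-|.\tag{4}$$

At least $(k+1)|H^+|$ arcs have their tail in $H^+$. Exactly $k|B|-e(L,B)$ of them end in $B$, and all the others are heavy. So
$$|F|\ge(k+1)|H^+|-k|B|+e(L,B)=|H^+|+q.$$
Dually, $|F|\ge|H^-|+q$. Therefore
$$2|F|\ge2q+|H^+|+|H^-|.\tag{5}$$
In particular $F\neq\emptyset$, since $H^+\cup H^-=V$. Subtracting (4) from (5) yields
$$|F|\ge|H^+\setminus H_0^+|+|H^-\setminus H_0^-|,$$
contrary to Lemma 7. ∎

## 6. Proof of Theorem 2

**Lower bound.** Let $k\ge2$ and $\beta=|H^+\setminus P|$. Counting arcs by their tails and by their heads gives
$$kn+|H^+|\le|E|=k(n-|H^-|)+|F|+e(L,H^-).$$
By Lemma 5 and its dual, $|F|\le|P|+|H^-|$. Hence
$$\beta+(k-1)|H^-|\le e(L,H^-).\tag{6}$$

There are at most $\beta/2$ atoms. Lemmas 8 and 10 therefore give
$$|H^+|=\beta+|P|\le\frac{k+2}{2}\,\beta+k|H^-|+e(L,B).$$
Since $k\le(k+2)(k-1)/2$, inequality (6) implies
$$|H^+|\le\frac{k+2}{2}\bigl(e(L,H^-)+e(L,B)\bigr)\le\frac{k(k+2)}2\,|L|.$$
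As $n=|H^+|+|L|$, we obtain $|L|\ge2n/(k^2+2k+2)$.

**Upper bound.** Let $k\ge3$ and $r=\lfloor k/3\rfloor$, and let $m>k$ be a multiple of $r$. Start with a complete digraph on $M=\{h_{1-k},\dots,h_0\}$. For each $t\in[m]$, add a vertex $h_t$, a complete digraph on $X_t=\{x_{t,j}:j\in[k]\}$, and the arcs
$$h_{t-j}\to x_{t,j}\to h_t\quad(j\in[k]),\qquad x_{t,j}\to h_{1-j}\quad(j\le k-2).$$

Partition $[m]$ into blocks $J$ of size $r$. For each block, add a vertex $y_J$. Its in-neighbours are $x_{t,k-1},x_{t,k},h_t$ for $t\in J$, together with any $k-3r$ vertices of $M$. Finally, add all arcs from each $y_J$, and from each of $h_{m-k+1},\dots,h_m$, to $M$.

We check that this digraph is $k$-connected. Let $|S|<k$. Then $M\setminus S$ is nonempty and strongly connected.

Each vertex of $X_t$ receives a $k$-fan from $h_{t-1},\dots,h_{t-k}$, and $h_t$ receives $k$ arcs from $X_t$. By induction on $t$, all these vertices outside $S$ are reachable from $M\setminus S$ after deleting $S$. So is each $y_J\notin S$, since it has $k$ in-neighbours.

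Conversely, each $y_J$ and each $h_t$ with $t>m-k$ sends arcs to all of $M$. Every other $h_t$ with $t\geq1$ has $k$ out-neighbours in later sets $X_{t'}$. For $t\in J$, each vertex of $X_t$ has a $k$-fan to
$$N^+(X_t)=\{h_{1-j}:j\le k-2\}\cup\{h_t,y_J\}.$$
By downward induction on $t$, every vertex outside $S$ reaches $M\setminus S$ after deleting $S$.

All vertices outside $M$ have indegree $k$, so the arcs entering them are critical. Each arc $x_{t,j}\to h_{1-j}$ has witness $X_t$. Hence every $x_{t,j}$, and every $h_t$ with $1\le t\le m-k$, is the tail of at least $k+1$ critical arcs.

Critical arcs belong to every $k$-connected spanning subdigraph. So a minimally $k$-connected spanning subdigraph has at most $m/r+2k$ vertices of outdegree $k$, out of $(k+1)m+m/r+k$ vertices. Letting $m\to\infty$ proves the upper bound. ∎

## 7. Proof of Theorem 3

An *end* of a graph is an equivalence class of rays, where two rays are equivalent if no finite vertex set separates their tails. Its *edge-degree* is the maximum number of edge-disjoint rays it contains. Write $\delta(X)$ for the set of edges with exactly one endvertex in $X$.

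Fix a vertex $r$ of $G$. A *shore* is a set $X\subseteq V(G)-r$ with $|\delta(X)|=k$. By edge-minimality, every edge lies in the cut of some shore. Every shore induces a connected subgraph, since each of its components sends out at least $k$ edges.

Each vertex $v$ lies in only finitely many shores. Indeed, fix $k$ edge-disjoint $r$–$v$ paths. The cut of a shore containing $v$ consists of one edge from each path, and it determines the shore.

**A laminar family covering all edges.** We use the standard uncrossing argument. Two shores *cross* if they intersect and neither contains the other. Their intersection and union are then shores, by submodularity. A shore crossing $X$ contains an endvertex of an edge of $\delta(X)$, so only finitely many shores cross $X$.

By Zorn's lemma, choose a maximal family $\mathcal L$ of pairwise non-crossing shores. We claim that every edge $uv$ lies in the cut of a member of $\mathcal L$.

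If not, choose a shore $X$ with $uv\in\delta(X)$ that crosses as few members of $\mathcal L$ as possible. By maximality, it crosses some $Y\in\mathcal L$. Put $X'=X\cap Y$ if $u,v\in Y$, and $X'=X\cup Y$ if $u,v\notin Y$. Then $uv\in\delta(X')$. Every member of $\mathcal L$ crossing $X'$ also crosses $X$, while $Y$ does not cross $X'$. This contradiction proves the claim. In particular, $|\mathcal L|\ge|V(G)|$.

**Branches give vertices or ends of degree $k$.** Under reverse inclusion, $\mathcal L\cup\{V(G)\}$ is a rooted tree in which every node has finitely many ancestors. Call its maximal chains *branches*.

A finite branch ends in a minimal member of $\mathcal L$. By the claim, this set spans no edge. Being connected, it is a single vertex of degree $k$.

An infinite branch has empty intersection. Choose members $X_1\supset X_2\supset\cdots$ of it such that $X_{i+1}$ contains no endvertex of an edge of $\delta(X_i)$. By Menger's theorem, $k$ edge-disjoint paths link $\delta(X_i)$ to $\delta(X_{i+1})$ through $X_i\setminus X_{i+1}$. They concatenate to $k$ edge-disjoint rays.

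Since the $X_i$ are connected, the rays with a tail in every $X_i$ form one end. Any finitely many of these rays all meet $\delta(X_i)$ for large $i$, so this end has edge-degree exactly $k$.

Distinct branches give distinct vertices or ends. Each branch is countable, so if $G$ is uncountable, there are at least $|V(G)|$ branches, as required.

**The countable case.** Suppose there are only finitely many branches and only finitely many vertices of degree $k$. Then $\mathcal L$ contains an infinite chain $X_1\supsetneq X_2\supsetneq\cdots$ that includes every member of $\mathcal L$ contained in $X_1$. We may assume that all vertices of $X_1$ have degree greater than $k$.

By the claim, $X_i\setminus X_{i+1}$ is independent. Its degree sum is therefore at most $2k$, so it consists of a single vertex $v_i$. Since $|\delta(X_i)|=|\delta(X_{i+1})|$, the vertex $v_i$ has the same number $d_i$ of neighbours in $X_{i+1}$ as outside $X_i$. Thus $d_i\ge(k+1)/2$.

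As $G$ is simple,
$$k=|\delta(X_{i+1})|\ge d_i+d_{i+1}-1\ge k.$$
Hence $d_i=(k+1)/2$, and every edge of $\delta(X_{i+1})$ is incident with $v_i$ or $v_{i+1}$. An edge $v_iv_j$ with $j\ge i+3$ would violate this for $\delta(X_{i+2})$. So $d_i\le2$ and $k\in\{1,3\}$, a contradiction.

**The stronger bound fails.** Let $k\ge2$. Replace each node $t$ of the infinite cubic tree by a set $S_t$ of $k+1$ vertices. For every tree edge $st$ and every $k$-subset of $S_s\cup S_t$, add $k$ new vertices adjacent to exactly that subset.

Any two vertices of $S_s\cup S_t$ have at least $k$ common neighbours, so the resulting graph is $k$-edge-connected. It is edge-minimal, since every edge meets a vertex of degree $k$. The graph is countable, and its ends correspond to the $2^{\aleph_0}$ ends of the tree. Each end contains $k+1$ disjoint rays. Thus only countably many vertices or ends have degree or edge-degree at most $k$. ∎
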